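\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{D(2|1;\zeta)}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Gev}{G_{\bar 0}}

\title[Simple modules of exceptional supergroups]{Simple modules of exceptional supergroups via arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exceptional supergroups, highest weights, odd reflections.}
\subjclass[2020]{Primary 20G05, 17B25}

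\begin{document}

\begin{abstract}
We give a short proof of the Cheng--Shu--Wang classification of simple modules for the supergroups $\D$, $G(3)$ and $F(3|1)$ in odd characteristic. All three lists follow from one rule: a word of at most three letters must contain a prescribed arithmetic progression.
\end{abstract}

\maketitle

\section*{Introduction}

A simple highest weight module of a basic Lie superalgebra can be infinite dimensional even when its highest weight is dominant for the even part. Over $\C$ the additional conditions were found by Kac \cite[Theorem 8]{Kac77}. They can be recovered with the odd reflections of \cite{LSS86}, through an integrability criterion of Serganova \cite{Se11}; see \cite{Ma14} for $G(3)$ and $F(3|1)$.

In characteristic $p>2$ the corresponding problem for algebraic supergroups was solved in \cite{BK03} for type $Q$ and in \cite{SW08} for type $\mathfrak{osp}$. The exceptional types are due to Cheng, Shu and Wang \cite{CSW19}, whose proof is the only one we know. They compute the highest weight for every Borel subalgebra with a given even part, branching at each odd reflection, and test every resulting weight for dominance. The branches give systems of congruences and non-congruences, which a second case analysis merges into the final lists. Large weights of $G(3)$ and $F(3|1)$ are handled by an Euler characteristic on the flag superscheme.

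\vspace{3mm}

Our aim is to prove this classification without either case analysis and without cohomology. We keep odd reflections, but follow just one chain $\be_0,\ldots,\be_n$ of them, where $n=1,2,3$ for $\D$, $G(3)$, $F(3|1)$. All that matters is the \emph{number} of steps at which the highest weight stays fixed. This reduction is a modular form of Serganova's criterion (cf. \cite{SW08} and \cite[Lemma 1.5]{CSW19}), and over $\C$ a single chain is already used in \cite{Ma14}. The simplification comes from computing that number in closed form:

{\em The chain can be chosen so that the products $(\be_0,\be_i)$, $i\ge1$, are all equal, and so are the products $(\be_i,\be_j)$, $1\le i<j$. The fixed steps among $1,\ldots,n$ then trace out an arithmetic progression in a word $(x_1,\ldots,x_n)$ whose letters are affine functions of the initial weight.}

In effect $\be_1,\ldots,\be_n$ behave like the positive odd roots of $\mathfrak{gl}(1|n)$, where such a scan of a word is Serganova's algorithm, as used by Brundan and Kujawa \cite{BKu03}. One linear identity then turns the rule into the explicit lists. Beyond the structure of the supergroups and classical facts on reductive groups, we quote only the PBW theorem and the description of modules by distributions.

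The proof is the same for all odd $p$. It therefore includes $F(3|1)$ with $p=3$, which is not treated in \cite{CSW19}. It also shows that two inequalities in the list for $F(3|1)$ in \cite{CSW19} must be deleted; see Remark~\ref{rem:compare}. All references to that paper are to its arXiv version.

\vspace{3mm}

Section~\ref{sec:general} proves the general rule, Proposition~\ref{prop:word}. In Sections~\ref{sec:D}, \ref{sec:G} and~\ref{sec:F} we insert the root data and obtain Theorems~\ref{thm:D}, \ref{thm:G} and~\ref{thm:F}.

\section{Highest weight modules of exceptional supergroups}
\label{sec:general}

\subsection{Supergroups and distributions}

Let $k$ be an algebraically closed field of characteristic $p>2$. We write $\equiv$ for equality in $k$, and $\N=\{0,1,2,\ldots\}$. Let $G$ be the simply connected Chevalley supergroup over $k$ of type $\D$, $G(3)$ or $F(3|1)$ \cite{FG12,G14}. Its even subgroup is $\Gev=SL_2\times H$, where $H$ is $SL_2\times SL_2$, $G_2$ or $\mathrm{Spin}_7$, respectively. Fix a maximal torus $T$, with character group $X$ and Weyl group $W$. In each case $-1\in W$.

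Let $\theta$ be the positive root of the first factor $SL_2$. Every odd root $\be$ has $\langle\be,\theta^\vee\rangle=\pm1$. The standard positive system $\Phi^+$ consists of $\theta$, the positive roots of $H$, and the odd roots with $\langle\be,\theta^\vee\rangle=1$. Its simple roots are those of $H$ together with one odd root. We call an odd root \emph{isotropic} unless it is $\pm\theta/2$, which is a root only for $G(3)$. Let $X^+$ be the set of $\Gev$-dominant weights. A $W$-invariant $k$-valued symmetric form $(\cdot,\cdot)$ on $X$ is specified in Sections~\ref{sec:D}--\ref{sec:F}.

The distribution superalgebra $U=\Dist(G)$ contains the divided powers $e_\al^{(N)}$ of the Chevalley root vectors, where $N\in\N$ for even $\al$ and $N\le1$ for odd $\al$. If $\be$ is isotropic and $v$ is a vector of weight $\mu$, then
\begin{equation}\label{eq:odd}
e_{\be}^2=0,\qquad [e_\be,e_{-\be}]v=c_\be(\mu,\be)v,\qquad\text{with } c_\be\in k^\times .
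\end{equation}
This is valid also for $p=3$. Indeed, $2\be$ is not a root, the simple roots span $X\otimes k$, and $\be$ is $W$-conjugate to the odd simple root. The row of the Cartan matrix for that root is $(0,1,\zeta)$, $(0,1,0)$ or $(0,1,0,0)$, and its products with the simple roots under our forms are $-2$, $-1$ or $-2$ times this row.

A \emph{positive system} $\Psi$ is the set of roots on which some real linear function on $X$, vanishing on no root, is positive. We use two general results.
\begin{itemize}
\item (PBW theorem \cite[\S4.3]{FG12}, \cite{G14}; see also \cite{Sh20}.) We have $U=U^-_\Psi\Dist(T)U^+_\Psi$, where $U^\pm_\Psi$ is spanned by the ordered monomials $\prod_{\al\in\pm\Psi}e_\al^{(N_\al)}$.
\item (\cite[Theorem 2.8]{SW08}, \cite{MS17}.) The $G$-modules are the same as the locally finite $U$-modules with a compatible action of $T$. The same holds for connected reductive groups \cite[II.1.20]{Jan03}.
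\end{itemize}

A \emph{$\Psi$-highest vector} is a nonzero weight vector killed by all $e_\al^{(N)}$ with $\al\in\Psi$ and $N\ge1$. For $\la\in X$, let $L(\la)$ be the simple $U$-module with a $\Phi^+$-highest vector of weight $\la$, that is, the simple quotient of the Verma module. We disregard parity shifts. The simple $G$-modules are then the finite-dimensional $L(\la)$. They are pairwise non-isomorphic, and they have $\la\in X^+$.

\subsection{Extremal roots}

Call $\al\in\Psi$ \emph{extremal} if some real linear function $\psi$ is nonnegative on $\Psi$ and vanishes on exactly those roots that are proportional to $\al$. For example, simple roots are extremal. The next lemma combines the classical integrability argument with the odd reflection rule (cf. \cite[Lemma 4.2]{BKu03}).

\begin{lem}\label{lem:extremal}
Suppose $L=L(\la)$ has a $\Psi$-highest vector $v$ of weight $\mu$, and let $\al\in\Psi$ be extremal.
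\begin{enumerate}
\item If $\al$ is even and $\langle\mu,\al^\vee\rangle\ge0$, then the set of weights of $L$ is stable under the reflection $s_\al$.
\item If $\al$ is isotropic, then $L$ has a highest vector for $(\Psi\setminus\{\al\})\cup\{-\al\}$. Its weight is $\mu$ if $(\mu,\al)=0$, and $\mu-\al$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $e_\al^{(N)}$ is the only ordered monomial of weight $N\al$ in $U_\Psi^+$. For, applying $\psi$, we see that only roots proportional to $\al$ can occur, and an odd factor $e_{\al/2}$ would put the weight in $(\frac12+\Z)\al$.

If $w=e_{-\al}^{(N)}v$ is nonzero, then $v\in Uw$ since $L$ is simple. All weights of $L$ lie in $\mu-\N\Psi$, so the PBW theorem gives $v\in U^+_\Psi w$. Hence
\begin{equation}\label{eq:test}
e_{-\al}^{(N)}v=0\quad\Longleftrightarrow\quad e_\al^{(N)}e_{-\al}^{(N)}v=0 .
\end{equation}

(1) Put $m=\langle\mu,\al^\vee\rangle$. As $e_\al^{(N)}e_{-\al}^{(N)}v=\binom mN v$, we get $e_{-\al}^{(N)}v=0$ for $N>m$. Thus $V=\Dist(G_\al)v$ is finite dimensional, where $G_\al\subset\Gev$ is generated by $T$ and the root subgroups for $\pm\al$. The adjoint action of $G_\al$ on $U$ is locally finite, and for this action the multiplication $U\otimes V\to L$ is a surjection of $\Dist(G_\al)$-modules. So $L$ is locally finite over $\Dist(G_\al)$. It is therefore a $G_\al$-module, and $s_\al$ permutes its weights.

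(2) By \eqref{eq:odd} and \eqref{eq:test}, $e_{-\al}v=0$ exactly when $(\mu,\al)=0$. Take $v'=v$ in that case, and $v'=e_{-\al}v$ otherwise. Then $e_{-\al}v'=0$. The weight of $v'$ maximizes $\psi$ on the weights of $L$, while $\psi>0$ on $\Psi\setminus\{\al\}$. So $v'$ is the required vector.
\end{proof}

\subsection{A chain of odd reflections}

Choose a real linear function $\varphi$ on $X$ that is positive on the positive roots of $H$, vanishes on exactly the roots proportional to $\theta$, and takes distinct values on the odd roots in $\Phi^+$. List the odd roots in $\Phi^+$ with $\varphi<0$ as $\be_0,\ldots,\be_n$, so that
\[
\varphi(\be_0)<\cdots<\varphi(\be_n)<0 .
\]
The function $\varphi_t=\varphi+t\langle\,\cdot\,,\theta^\vee\rangle$ defines $\Phi^+$ for large $t$. As $t$ decreases to $0$, it changes sign only on $\pm\be_0,\ldots,\pm\be_n$, in this order. Hence negating $\be_0,\ldots,\be_{i-1}$ in $\Phi^+$ gives a positive system $\Psi_i$, for $0\le i\le n+1$. The root $\be_i$ is extremal in $\Psi_i$ (take $t=-\varphi(\be_i)$), and $\theta$ is extremal in $\Psi_{n+1}$ (take $t=0$).

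By Lemma~\ref{lem:extremal}(2), $L(\la)$ has a $\Psi_i$-highest vector of weight $\la^i$, where
\[
\la^0=\la,\qquad
\la^{i+1}=\begin{cases}\la^i&\text{if }(\la^i,\be_i)=0,\\ \la^i-\be_i&\text{otherwise.}\end{cases}
\]
In the first case we say that step $i$ is \emph{fixed}. From now on $\la\in X^+$ and $d=\langle\la,\theta^\vee\rangle$.

\begin{lem}\label{lem:count}
The module $L(\la)$ is finite dimensional if and only if at least $n+1-d$ of the steps $0,\ldots,n$ are fixed.
\end{lem}

\begin{proof}
A step that is not fixed lowers the pairing with $\theta^\vee$ by $1$. The condition thus says that $\langle\la^{n+1},\theta^\vee\rangle\ge0$. It is necessary, because a $\Psi_{n+1}$-highest vector is highest for the factor $SL_2$.

Suppose it holds. Apply Lemma~\ref{lem:extremal}(1) to $\theta\in\Psi_{n+1}$ and to the simple roots of $H$ in $\Psi_0$. The corresponding reflections generate $W$, so the set of weights of $L(\la)$ is stable under $-1\in W$. Each weight $\mu$ therefore has both $\la-\mu$ and $\la+\mu$ in $\N\Phi^+$. There are finitely many such $\mu$, and the weight spaces are finite dimensional by the PBW theorem.
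\end{proof}

\subsection{Arithmetic progressions}

For each type we shall choose $\varphi$ so that, for some $\sigma,\kappa\in k$,
\begin{equation}\label{eq:gram}
(\be_0,\be_i)=-\sigma\quad(1\le i\le n),\qquad
(\be_i,\be_j)=-\kappa\quad(1\le i<j\le n).
\end{equation}
Put
\[
x_i=(\la-\be_0-\cdots-\be_{i-1},\,\be_i)\in k\qquad(0\le i\le n).
\]
A word \emph{contains} a sequence if the terms of the sequence appear in it in order, not necessarily next to each other.

\begin{prop}\label{prop:word}
Assume \eqref{eq:gram}. If $d>n$, then $L(\la)$ is finite dimensional. If $d\le n$, it is finite dimensional if and only if one of the following holds:
\begin{enumerate}
\item[(A)] $x_0=0$, and $(x_1,\ldots,x_n)$ contains the first $n-d$ terms of $\sigma,\ \sigma+\kappa,\ \sigma+2\kappa,\ldots$;
\item[(B)] $x_0\ne0$, and $(x_1,\ldots,x_n)$ contains the first $n+1-d$ terms of $0,\ \kappa,\ 2\kappa,\ldots$.
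\end{enumerate}
In particular, for $d=n$ the condition is $x_0x_1\cdots x_n=0$, and for $d=0$ only \textup{(A)} can occur.
\end{prop}

\begin{proof}
By the definition of $\la^i$,
\[
(\la^i,\be_i)=x_i+\sum_{j<i,\ j\text{ fixed}}(\be_j,\be_i).
\]
So step $0$ is fixed exactly when $x_0=0$. Put $z=\sigma$ in that case, and $z=0$ otherwise. If $i\ge1$ and exactly $m$ of the steps $1,\ldots,i-1$ are fixed, then step $i$ is fixed exactly when $x_i=z+m\kappa$.

The fixed steps $1\le i_1<i_2<\cdots$ are therefore the positions in $(x_1,\ldots,x_n)$ of the first letter $z$, the first letter $z+\kappa$ after it, and so on. If the first $m$ terms of this progression occur at any positions $j_1<\cdots<j_m$, then by induction $i_l$ exists and $i_l\le j_l$ for all $l\le m$. Hence at least $m$ of the steps $1,\ldots,n$ are fixed if and only if the word contains these $m$ terms. Now apply Lemma~\ref{lem:count}.
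\end{proof}

\section{The supergroup of type $\D$}
\label{sec:D}

\subsection{Roots and the chain for $\D$}

Let $\zeta\in k\setminus\{0,-1\}$. The lattice $X$ has an orthogonal basis $\de,\ep_1,\ep_2$ with $(\de,\de)=-1-\zeta$, $(\ep_1,\ep_1)=1$ and $(\ep_2,\ep_2)=\zeta$. Here $\theta=2\de$, the simple roots of $H$ are $2\ep_1,2\ep_2$, and the positive odd roots are $\de\pm\ep_1\pm\ep_2$.

Let $\varphi$ take the values $0,1,2$ on $\de,\ep_1,\ep_2$. Then $n=1$,
\[
\be_0=\de-\ep_1-\ep_2,\qquad \be_1=\de+\ep_1-\ep_2,
\]
and \eqref{eq:gram} holds with $\sigma=2$ and any $\kappa$. For $\la=d\de+a\ep_1+b\ep_2$,
\[
x_0=-(a+d)-(b+d)\zeta,\qquad x_1=(a-d+2)-(b+d)\zeta .
\]

\subsection{Simple modules for $\D$}

\begin{thm}[{\cite[Theorem 2.1]{CSW19}}]\label{thm:D}
Let $p>2$. The simple modules of the supergroup of type $\D$ are the $L(d\de+a\ep_1+b\ep_2)$, with $a,b,d\in\N$, for which one of the following holds:
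\begin{enumerate}
\item $d=0$ and $a\equiv b\equiv0$;
\item $d=1$ and $a+1\equiv\pm(b+1)\zeta$;
\item $d\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:word}. For $d=0$ it requires $(x_0,x_1)=(0,2)$, that is, $a+b\zeta\equiv a-b\zeta\equiv0$. For $d=1$ it requires $x_0x_1=0$, and for $d\ge2$ nothing.
\end{proof}

\section{The supergroup of type $G(3)$}
\label{sec:G}

\subsection{Roots and the chain for $G(3)$}

The lattice $X$ is spanned by $\de,\ep_1,\ep_2,\ep_3$ with $\ep_1+\ep_2+\ep_3=0$. The form is given by $(\de,\de)=-2$, $(\de,\ep_i)=0$, $(\ep_i,\ep_i)=2$ and $(\ep_i,\ep_j)=-1$ for $i\ne j$. Here $\theta=2\de$, and the positive odd roots are $\de$ and $\de\pm\ep_i$. The simple roots of $H$ are $\ep_2-\ep_1$ and $\ep_1$, with fundamental weights $\om_1=\ep_1+2\ep_2$ and $\om_2=\ep_1+\ep_2$.

Let $\varphi$ take the values $0,1,2,-3$ on $\de,\ep_1,\ep_2,\ep_3$. Then $n=2$,
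\[
\be_0=\de+\ep_3,\qquad\be_1=\de-\ep_2,\qquad\be_2=\de-\ep_1,
\]
and \eqref{eq:gram} holds with $\sigma=1$, $\kappa=3$. For $\la=d\de+r\om_1+s\om_2$,
\[
x_0=-2d-3r-2s,\qquad x_1=1-2d-3r-s,\qquad x_2=4-2d-s,
\]
so that
\begin{equation}\label{eq:sumG}
x_0=x_1+x_2+2d-5 .
\end{equation}

\subsection{Simple modules for $G(3)$}

\begin{thm}[{\cite[Theorems 3.5 and 3.7]{CSW19}}]\label{thm:G}
Let $p>2$. The simple modules of the supergroup of type $G(3)$ are the $L(d\de+r\om_1+s\om_2)$, with $d,r,s\in\N$, for which one of the following holds:
\begin{enumerate}
\item $d=0$ and $3r\equiv s\equiv0$;
\item $d=1$, and $s-1\equiv3r+4\equiv0$ or $s\equiv3r+2\equiv0$;
\item $d=2$ and $s\,(3r+s+3)(3r+2s+4)\equiv0$;
\item $d\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:word}, which gives (3) and (4) at once. For $d=0$ it requires $(x_0,x_1,x_2)=(0,1,4)$, which is (1).

For $d=1$, \eqref{eq:sumG} reads $x_0=x_1+x_2-3$. The word $(0,3)$ in (B) would force $x_0=0$, so (B) is impossible. In (A) one letter is $1$, and so the other is $2$. The words $(2,1)$ and $(1,2)$ give the two alternatives in (2).
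\end{proof}

\begin{rem}
For $p=3$, case (2) is empty, while (1) and (3) become $s\equiv0$ and $s\equiv0,1$, respectively. This is the form of \cite[Theorem 3.7]{CSW19}.
\end{rem}

\section{The supergroup of type $F(3|1)$}
\label{sec:F}

\subsection{Roots and the chain for $F(3|1)$}

We use orthogonal vectors $\de,\ep_1,\ep_2,\ep_3$ with $(\de,\de)=-12$ and $(\ep_i,\ep_i)=4$; this is four times the usual form. Here $\theta=\de$, and the positive odd roots are $\frac12(\de\pm\ep_1\pm\ep_2\pm\ep_3)$. The simple roots of $H$ are $\ep_1-\ep_2$, $\ep_2-\ep_3$ and $\ep_3$. The lattice $X$ has the basis of fundamental weights
\[
\om_1=\ep_1,\qquad\om_2=\ep_1+\ep_2,\qquad\om_3=\tfrac12(\ep_1+\ep_2+\ep_3),\qquad\om_4=\tfrac12\de .
\]

Let $\varphi$ take the values $0,4,3,2$ on $\de,\ep_1,\ep_2,\ep_3$. Then $n=3$, $\be_0=\frac12(\de-\ep_1-\ep_2-\ep_3)$, and
\[
\be_1=\be_0+\ep_3,\qquad\be_2=\be_0+\ep_2,\qquad\be_3=\be_0+\ep_1 .
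\]
Since $(\be_0,\be_0)=0$ and $(\be_0,\ep_i)=-2$, \eqref{eq:gram} holds with $\sigma=2$, $\kappa=4$. (The choice of $\varphi$ matters here. The chain in \cite{Ma14} ends with $\be_0+\ep_2+\ep_3$ and does not satisfy \eqref{eq:gram}.) For $\la=a\om_1+b\om_2+c\om_3+d\om_4$,
\begin{align*}
x_0&=-2a-4b-3c-3d, & x_1&=2-2a-4b-c-3d,\\
x_2&=6-2a-c-3d, & x_3&=10+2a-c-3d .
\end{align*}
As $p\ne2$, these four equations are equivalent to
\begin{gather}
x_0=x_1+x_2+x_3+6d-18,\label{eq:sumF}\\
x_1-x_0=2(c+1),\quad x_2-x_1=4(b+1),\quad x_3-x_2=4(a+1).\label{eq:diffF}
\end{gather}

\subsection{Simple modules for $F(3|1)$}

\begin{thm}[{cf. \cite[Theorem 4.8]{CSW19}}]\label{thm:F}
Let $p>2$. The simple modules of the supergroup of type $F(3|1)$ are the $L(a\om_1+b\om_2+c\om_3+d\om_4)$, with $a,b,c,d\in\N$, for which one of the following holds:
\begin{enumerate}
\item $d=0$ and $a\equiv b\equiv c\equiv0$.
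\item $d=1$ and one of the following holds:
 \begin{enumerate}
 \item[(i)] $a\equiv2b+3\equiv c-1\equiv0$;
 \item[(ii)] $2a+1\equiv2b+1\equiv c\equiv0$;
 \item[(iii)] $2a+3\equiv b\equiv c\equiv0$.
 \end{enumerate}
\item $d=2$ and one of the following holds:
 \begin{enumerate}
 \item[(i)] $a\equiv c\equiv0$;
 \item[(ii)] $2a-c\equiv a+b+1\equiv0$;
 \item[(iii)] $b\equiv2a+c+4\equiv0$;
 \item[(iv)] $2a-c+2\equiv2a+b+3\equiv0$;
 \item[(v)] $2a+c+2\equiv a-b\equiv0$;
 \item[(vi)] $a+2b+3\equiv c\equiv0$.
 \end{enumerate}
\item $d=3$ and
\[
(2a-c+1)(2a+c+3)(2a+4b+c+7)(2a+4b+3c+9)\equiv0 .
\]
\item $d\ge4$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:word}, which gives (4) and (5) at once. For $d=0$ it requires $(x_0,x_1,x_2,x_3)=(0,2,6,10)$, which is (1).

For $d=1$, \eqref{eq:sumF} reads $x_0=x_1+x_2+x_3-12$. The word $(0,4,8)$ in (B) would force $x_0=0$, so (B) is impossible. In (A) the word contains $(2,6)$, and so its remaining letter is $4$. By \eqref{eq:diffF}, the words $(4,2,6)$, $(2,4,6)$, $(2,6,4)$ give (i), (ii), (iii) of (2).

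For $d=2$, \eqref{eq:sumF} reads $x_0=x_1+x_2+x_3-6$. Condition (A) asks that $x_0=0$ and some letter be $2$. Condition (B) asks that $x_0\ne0$ and the word contain $(0,4)$. We may drop $x_0\ne0$: if the word contains $(0,4)$ and $x_0=0$, then its remaining letter is $2$ and (A) holds. So the condition is that
\[
(x_2,x_3),\ (x_1,x_3)\ \text{or}\ (x_1,x_2)\ \text{ equals }(0,4),
\]
or that
\[
(x_0,x_3),\ (x_0,x_2)\ \text{or}\ (x_0,x_1)\ \text{ equals }(0,2).
\]
Here $x_0=-2a-4b-3c-6$, $x_1=-2a-4b-c-4$, $x_2=-2a-c$ and $x_3=2a-c+4$. The six pairs of equations are therefore (i)--(vi) of (3), in this order.
\end{proof}

\begin{rem}\label{rem:compare}
For $p>3$, the list differs in two places from \cite[Theorem 4.8]{CSW19}. For $d=3$ that theorem has a fifth alternative, $2a+c+7\equiv b\equiv0$. It is a special case of $2a+4b+c+7\equiv0$, so the two sets of weights agree.

For $d=2$ that theorem adds $c\ge2$ to (iv) and $a\ge1$ to (v). This omits the weights with
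\[
c=1,\quad 2a+1\equiv b+2\equiv0,\qquad\text{or}\qquad a=0,\quad b\equiv c+2\equiv0,
\]
although their simple modules are finite dimensional. For example, let $p=5$ and $(a,b,c,d)=(2,3,1,2)$. Then $(x_0,x_1,x_2,x_3)=(0,4,0,2)$, so steps $0$ and $3$ are fixed and Lemma~\ref{lem:count} applies. The two inequalities are slips in collecting the cases, and the computations of \cite{CSW19} agree with ours. The first family satisfies Condition 2.1 of their Proposition 4.4, and the second arises in case (2a-2)(i) of its proof.
\end{rem}

\end{document}
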